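# The lowest temperature a hot body can reach through a passive thermoelectric connection

Claude

*Autonomous unpublished manuscript*

**A hot body can cool itself below ambient temperature if it is coupled to its surroundings through a Peltier element and a coil. We determine how far this effect can be taken. We derive a lowest temperature that holds for any geometry, any time dependence and any passive circuit, given only a bound on the thermoelectric figure of merit, and we show that a device without switches can approach it arbitrarily closely. For small temperature differences the largest undershoot is $(\sqrt{1+Z_T}-1)/(\sqrt{1+Z_T}+1)$ times the initial excess temperature. In this regime we also find the exact optimum for every prescribed cooling time, a linear lossless load that attains it, and the rate $(\ln n)/n$ at which the best networks of $n$ coils and capacitors approach the limit. The figure of merit needed to take boiling water to 0 °C drops from about 5 to about 2.**

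## INTRODUCTION

A body in contact with a colder reservoir normally relaxes to the reservoir temperature $T_r$ and stays there. Schilling, Zhang and Bossen showed that it can pass below $T_r$ with no supply of work if the contact is a Peltier element closed by an inductor (*1*), an arrangement first used in calorimetry (*2*). For an initial excess temperature $\Delta_0\ll T_r$, a figure of merit $Z_T$ and the least damped circuit, they obtained

$$\frac{T_r-T_{b,\min}}{\Delta_0}=\sqrt{\frac{Z_T}{1+Z_T}}\,\exp\left(-\frac{\pi/2+\arctan\sqrt{Z_T}}{\sqrt{Z_T}}\right).\tag{1}$$

Tuning the inductance improves this moderately. With $\Delta_0\approx82$ K they measured undershoots of 1.7 K with superconducting coils and 2.7 K with an electronic substitute. Their general limit, that of Carnot, is 69 K for the same temperatures.

Kostic later described the process as generation, storage and refrigeration, and inserted constant efficiencies into the Carnot balance (*3*). Assuming 10% for each thermoelectric step, he estimated about 7 K, and he remarked that storage in a capacitor would require switching. This estimate is not a bound, and no circuit without switches was given for it. Okawa *et al.* produced a local reversal of heat flow, but with an external alternating current (*4*). For steady operation, the optimal efficiencies of a single element (*5*), of an infinite cascade (*6*, *7*) and of an ideally graded leg (*7*, *8*) are classical. In linear response, a composite cannot have a larger figure of merit than its best component (*9*).

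Here we solve the transient optimization problem. Its leading-order answer is what one would guess by putting the steady-state efficiency into Kostic's balance. What we add is a proof, at any amplitude, that no design or time dependence beats the corresponding limit, and a construction of passive, time-independent circuits that approach it. We also find the cost of a finite cooling time and of a finite number of components.

## RESULTS AND DISCUSSION

### Modeling of a general passive connection

A body of heat capacity $C$ starts at $T_b(0)=T_0=T_r+\Delta_0>T_r$. The Peltier element of (*1*), with constant Seebeck coefficient $\alpha$, resistance $R$ and thermal conductance $k$, obeys

$$V=\alpha(T_b-T_r)-RI,\tag{2a}$$
$$C\dot T_b=-\alpha T_bI+\tfrac12RI^2-k(T_b-T_r),\tag{2b}$$

where $V$ is the voltage across the load and $Z_T=\alpha^2T_r/kR$. In (*1*), $V=L\dot I$. We allow any load that is passive and initially empty. This means that the power $P=VI$ delivered to it satisfies

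$$W(t)=\int_0^tP\,dt'\ge0\quad\text{for all }t.\tag{3}$$

The load may be nonlinear, dissipative or switched.

To vary the element as well, we regard the body and the connection as one solid of arbitrary shape, governed by the usual local equations (*10*)

$$\mathbf E=\rho\mathbf J+\alpha\nabla T,\qquad\mathbf q=\alpha T\mathbf J-\kappa\nabla T,\qquad c\,\partial_tT+\nabla\cdot\mathbf q=\mathbf E\cdot\mathbf J,\tag{4}$$

with $\nabla\cdot\mathbf J=0$ and $\mathbf E=-\nabla\phi$. The resistivity $\rho$, the thermal conductivity $\kappa$, the local Seebeck coefficient $\alpha$ and the specific heat $c\ge0$ may depend on position and temperature. We also let $\rho$ and $\kappa$ depend on time, which admits ideal switches. The materials are restricted only by

$$\alpha^2T\le Z(T)\,\rho\kappa,\tag{5}$$

where $Z(T)$ is a given positive Lipschitz function.

The fields are piecewise smooth, with $T$, $\phi$ and the normal components of $\mathbf J$ and $\mathbf q$ continuous at interfaces. Each part of the outer surface is insulated, is held at $T_r$, or exchanges heat with the surroundings in the direction from hot to cold. Any number of terminals at $T_r$ lead to a circuit obeying Eq. 3, with $P=\oint\phi\,\mathbf J\cdot\mathbf n\,dA=-\int\mathbf E\cdot\mathbf J\,d\mathcal V$. Everything except the body starts at $T_r$. This class includes cascades, graded legs, auxiliary heat stores and heat leaks.

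### A limit for all designs

Let $m=\sqrt{1+Z}$ and $\eta=(m-1)/(m+1)$. Define

$$\psi(T)=1-\exp\left(-\int_{T_r}^T\gamma(T')\frac{dT'}{T'}\right),\qquad\gamma=\begin{cases}\eta,&T>T_r,\\1/\eta,&T<T_r.\end{cases}\tag{6}$$

These are the steady-state cascade factors of (*6*–*8*), joined at $T_r$. We use them to build a storage function in the sense of (*11*),

$$F=\int d\mathcal V\int_{T_r}^{T}c(T')\,\psi(T')\,dT'.\tag{7}$$

Since $\psi$ has the sign of $T-T_r$, every volume element contributes a non-negative amount to $F$.

Multiply the energy balance in Eq. 4 by $\psi$, integrate by parts, and use $\nabla\psi=(1-\psi)\gamma\nabla T/T$. The result is

$$\dot F+P=-\int(1-\psi)\left[\rho J^2+(1-\gamma)\alpha\,\mathbf J\cdot\nabla T+\frac{\gamma\kappa}{T}|\nabla T|^2\right]d\mathcal V-\oint\psi\,\mathbf q\cdot\mathbf n\,dA.\tag{8}$$

The boundary conditions give $\psi\,\mathbf q\cdot\mathbf n\ge0$, and $1-\psi>0$. The bracket is a non-negative quadratic form if $(1-\gamma)^2\alpha^2T\le4\gamma\rho\kappa$. This is exactly Eq. 5, because $4\gamma/(1-\gamma)^2=Z$ for both $\gamma=\eta$ and $\gamma=1/\eta$. Hence $\dot F+P\le0$, and Eq. 3 yields $F(t)\le F(0)$.

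Initially $F=\int_{T_r}^{T_0}C\psi\,dT$. If the whole body is later at or below some $T_b<T_r$, then $F\ge\int_{T_b}^{T_r}C|\psi|\,dT$. Therefore *no passive connection brings the body below the temperature $T_{b,\min}<T_r$ defined by*

$$\int_{T_{b,\min}}^{T_0}C(T)\,\psi(T)\,dT=0.\tag{9}$$

For constant $C$ the root always exists and is unique. If $Z$ is also constant, Eq. 9 reads

$$\frac{T_0-T_{b,\min}}{T_r}=\frac{(T_0/T_r)^{1-\eta}-1}{1-\eta}+\frac{(T_r/T_{b,\min})^{1/\eta-1}-1}{1/\eta-1}.\tag{10}$$

For $\Delta_0\ll T_r$ we have $\psi\approx\gamma(T-T_r)/T_r$. With $Z(T_r)=Z_T$ this gives

$$\frac{T_r-T_{b,\min}}{\Delta_0}=\eta=\frac{\sqrt{1+Z_T}-1}{\sqrt{1+Z_T}+1}.\tag{11}$$

### The limit for a given Peltier element

There is a corresponding exact result for the nonlinear Eqs. 2 with constant $C$, when only the load may be changed. From here on, upper signs refer to temperatures above $T_r$ and lower signs to those below. Put

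$$\psi_P(T)=\frac{(T-T_r)(M\mp1)}{MT\pm T_r},\qquad M^2=1+Z_T\frac{T+T_r}{2T_r}.\tag{12}$$

These are the optimal ratios of work to heat for a single stage (*5*). Direct substitution gives

$$T-T_r-\psi_PT=\pm\frac{T^2-T_r^2}{MT\pm T_r},\qquad2-\psi_P=\frac{(M\pm1)(T+T_r)}{MT\pm T_r}.$$

With these relations, Eqs. 2 combine into a perfect square,

$$P+\psi_P(T_b)\,C\dot T_b=-R\left(1-\tfrac12\psi_P\right)(I-I_*)^2,\qquad I_*=\frac{\alpha|T_b-T_r|}{R(M\pm1)}.\tag{13}$$

The right side is non-positive as long as $MT_b>T_r$. Integrating over time and using Eq. 3 shows that *the body never gets below the root of Eq. 9 with $\psi$ replaced by $\psi_P$*. This root is unique and lies in the range $MT>T_r$, because $\psi_P$ diverges non-integrably at the lower end of that range. For small $\Delta_0$ it again reduces to Eq. 11.

### Reaching the limits without switches

*Both limits can be approached arbitrarily closely, at any $\Delta_0$, with one lossless, time-independent nonlinear capacitor as the load.*

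The construction needs a current $I_*(T_b)>0$, for $T_b\ne T_r$, at which the body cools and $P=-\psi C\dot T_b$. For the element of Eqs. 2, with $\psi_P$ in place of $\psi$, this is the current in Eq. 13. The voltage is then $\alpha(T_b-T_r)M/(M\pm1)$, which has the sign of $\psi_P$, so that $\dot T_b<0$.

For the general limit, we take two legs of negligible heat capacity and constant $\kappa$. Their Seebeck coefficients are $\alpha$ and $-\alpha$, with

$$\alpha(T)=\frac{a_\pm\,(m\mp1)}{m\,T\,(1-\psi)},\qquad\rho(T)=\frac{\alpha^2T}{Z\kappa}.\tag{14}$$

The positive constants $a_\pm$ are chosen so that $\alpha$ is continuous at $T_r$. This joins the self-compatible generator of (*7*) to the Thomson cooler of (*8*). Section S1 verifies that it has the required current $I_*$ at every $T_b\ne T_r$.

In both cases $I_*$ vanishes at $T_r$, so following it exactly would take an infinite time. We therefore use a constant positive current of order $\delta$ in the window $|T_b-T_r|\le\delta$. The window is then crossed in a finite time and with an energy of order $\delta^2$ (section S1). Below the window,

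$$W=\int_{T_b}^{T_0}C\psi\,dT+O(\delta^2).$$

Thus $W$ stays non-negative until $T_b=T_{b,\min}+O(\delta^2)$, which is reached in a finite time.

The current is positive throughout this process, so the transferred charge $Q_e=\int I\,dt$ increases strictly. We may therefore define a function $U$ by $U(Q_e(t))=W(t)$, and set $U=0$ outside the range covered. Now take a capacitor with the characteristic $V=dU/dQ_e$. Along any history starting from $Q_e=0$ it absorbs the energy $U(Q_e)\ge0$, so it is passive and lossless. By construction, the process above solves the autonomous equations of the element connected to this capacitor.

The function $U$ is a single barrier between two states of equal energy. The cooling body pushes the charge to the top, and the descent on the far side drives the refrigeration. The polarization reversal of an ideal ferroelectric is an example of such a barrier.

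### Linear circuits and the cooling time

In the regime $\Delta_0\ll T_r$, in which Eq. 1 was derived, ordinary coils and capacitors suffice. We measure time in units of $\tau^*=C/k$ and set $x=(T_b-T_r)/\Delta_0$, $j=RI/\alpha\Delta_0$ and $v=V/\alpha\Delta_0$. With $m^2=1+Z_T$, Eqs. 2 become

$$v=x-j,\qquad\dot x=-x-Z_Tj,\qquad x(0)=1.\tag{15}$$

Eliminating $j$ gives $Z_T^2\,vj=-(\dot x^2+m^2x^2)-(m^2+1)x\dot x$.

Fix a time $\tau$, and write $x_\tau=x(\tau)$ and $\varepsilon=e^{-m\tau}$. For fixed end values, $\int_0^\tau(\dot x^2+m^2x^2)\,dt$ is smallest when $\ddot x=m^2x$. Its minimum is $m[(1+x_\tau^2)\cosh m\tau-2x_\tau]/\sinh m\tau$. Equation 3 therefore requires

$$(m^2+1)(1-x_\tau^2)(1-\varepsilon^2)\ge2m\left[(1+x_\tau^2)(1+\varepsilon^2)-4\varepsilon x_\tau\right].$$

This rearranges to $(x_\tau-\varepsilon)^2\le\eta^2(1-\varepsilon x_\tau)^2$. Hence *for every passive load, linear or not,*

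$$x(\tau)\ge-r,\qquad r=\frac{\eta-e^{-m\tau}}{1-\eta e^{-m\tau}}.\tag{16}$$

In particular, the body cannot reach ambient temperature before $\tau=m^{-1}\ln(1/\eta)$.

*Equality in Eq. 16 holds for the linear lossless load with impedance $R\zeta_*(s)$, where*

$$\zeta_*(s)=m\,\frac{s\tanh(m\tau/2)-m\tanh(s\tau/2)}{s\tanh(s\tau/2)-m\tanh(m\tau/2)}.\tag{17}$$

The proof is in section S2. Equation 17 is the Richards transform (*12*) of a short-circuited transmission line, and the same load works for every small $\Delta_0$. For large $\tau$ it first absorbs a decaying current like a resistor $mR$, and later returns the stored energy as a growing current.

Equation 17 describes an infinite network. Let $r_n$ be the supremum of the undershoot $-x$ over all times and all linear passive networks with at most $n$ coils and capacitors. Section S3 shows that, for $n\ge1$,

$$c_1\frac{\ln(n+1)}{n+1}\le1-\frac{r_n}{\eta}\le\frac{1}{n+1}\left(1+\frac{8m}{\pi^2}\ln\frac{n+1}{\eta}\right),\tag{18}$$

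where $c_1>0$ depends only on $Z_T$. *Finite linear networks thus approach Eq. 11 but never reach it, and the best ones fall short by an amount of order $(\ln n)/n$.* The upper estimate comes from an explicit family of lossless networks whose first member is a single inductor.

### Comparison with the thermal inductor

The relative undershoots compare as follows.

| $Z_T$ | Inductor, Eq. 1 | Limit, Eq. 11 |
|---|---|---|
| 0.432 | 0.021 | 0.090 |
| 1 | 0.067 | 0.172 |
| 2 | 0.137 | 0.268 |
| 5 | 0.270 | 0.420 |

At $Z_T=0.432$, the value for the element used in (*1*), a nearly optimal inductance gave $2.7/82\approx0.033$. A long uniform short-circuited line of impedance $mR$ already gives $2\eta/e\approx0.066$ (section S2). As $Z_T\to0$, the gain over the best single inductor grows without bound (section S4).

For the temperatures of that experiment, the nonlinear optimum from Eqs. 9 and 12 is 6.9 K, against the measured 2.7 K. No device of any design with $Z\le0.5$ can exceed about 7.5 K, against the Carnot value of 69 K.

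Cooling from 100 °C to 0 °C with a reservoir at 20 °C, without latent heat, was estimated in (*1*) to need $Z_T\approx5$. In the same linear approximation the threshold is $\eta=1/4$, that is, $Z_T=16/9$. With the full Eqs. 2 it is $Z_T\approx2.1$. For arbitrary devices with a constant bound $Z$, Eq. 10 gives the threshold $Z\approx2.14$. The last two numbers are consistent, since the local figure of merit in Eqs. 2 grows with temperature.

### Relation to the second law of thermodynamics

The derivation of Eq. 8 holds for any function $\gamma(T)$, and its right side is non-positive whenever $\eta\le\gamma\le1/\eta$. For $\gamma=1$, $F$ is the exergy and the inequality is the second law. Materials obeying Eq. 5 thus satisfy a whole family of such laws.

The choice in Eq. 6 gives the least credit for heat above $T_r$ and charges the most for cooling below it. Its weight $\psi$ is smaller than the Carnot factor $1-T_r/T$ at every $T\ne T_r$. Equation 9 is therefore strictly stronger than the Carnot limit of (*1*) for every finite $Z$. As $Z\to\infty$, Eq. 10 turns into that limit, $T_0-T_{b,\min}=T_r\ln(T_0/T_{b,\min})$.

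## CONCLUSIONS

The lowest temperature accessible through a passive thermoelectric connection is given by Eq. 9, and this bound cannot be improved. For the Peltier element of (*1*), Eqs. 12 and 16 give the exact optimum at any amplitude and, for small amplitudes, at any time. Much of the gap between the thermal inductor and this optimum is due to the choice of load.

The bounds remain valid in the presence of losses, but the constructions are idealized. They assume lossless storage and legs of negligible heat capacity. The nonlinear capacitor must be designed for the starting temperature, and its characteristic has a negative slope. We have shown that linear networks are optimal only for $\Delta_0\ll T_r$. Whether they can reach the optimum of Eqs. 2 at large amplitude remains open.

## MATERIALS AND METHODS

This work is analytical and involves no experiments or simulations. All measured values are those of (*1*). The other numbers are evaluations of the formulas above, with three-point Simpson quadrature on each side of $T_r$ for $\int|\psi_P|\,dT$.

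- For $T_0=377$ K, $T_r=295$ K and $Z_T=0.432$, the hot-side integral is 0.997 K. The cold-side integral is 0.974 K for an undershoot of 6.8 K and 1.005 K for 6.9 K.
- For $T_0=373$ K, $T_r=293$ K and a target of 273 K, the hot and cold integrals are 2.76 K and 2.90 K at $Z_T=2.0$. At $Z_T=2.1$ they are 2.83 K and 2.82 K.
- For the same three temperatures, the left side of Eq. 10 is 0.3413. The right side is 0.3415 at $Z=2.1$ and 0.3410 at $Z=2.2$.

## Supplementary Materials

### Section S1: The optimal legs and the passage through $T_r$

Each leg has cross-section $A$ and extends from the body at $y=0$ to the reservoir at $y=\ell$. The two legs carry opposite currents and equal heat flows, so it suffices to treat the one with $\alpha>0$ and $J>0$. Put $g=-dT/dy$, and consider the profile defined by $T(0)=T_b$ and

$$\kappa g=\pm\frac{\alpha TJ}{m\mp1}.\tag{S1}$$

Equations 4 and 14, with $Z=m^2-1$, give

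$$q=\frac{m\,\alpha TJ}{m\mp1}=\frac{a_\pm J}{1-\psi},\qquad E=\rho J-\alpha g=-\frac{m\,\alpha g}{m\pm1}.$$

Both $dq/dy$ and $EJ$ then equal $-\gamma qg/T$, so the energy balance holds. The condition $T(\ell)=T_r$ fixes

$$I_*=AJ=\frac{A\kappa}{a_\pm\ell}\left|\int_{T_r}^{T_b}m\,(1-\psi)\,dT\right|>0.$$

The body cools at the rate $C\dot T_b=-2Aq(0)<0$. Since $q(\ell)=[1-\psi(T_b)]\,q(0)$, the power delivered is $P=2A[q(0)-q(\ell)]=-\psi(T_b)C\dot T_b$, as required.

Near this profile, $T_b$ and $V$ determine the current. Indeed, $\Phi=q/J$ obeys $d\Phi/dT=\alpha-\rho\kappa/(\Phi-\alpha T)$, and $V=2[\Phi(T_b)-\Phi(T_r)]$. A small nonzero variation of $\Phi$ grows strictly in magnitude with $T$, so it changes $V$ to first order. Hence $V$ locally fixes $\Phi$, and $\Phi$ fixes $J$ through $J\ell=\int_{T_r}^{T_b}\kappa\,dT/(\Phi-\alpha T)$. For the element of Eqs. 2, the current follows directly from Eq. 2a.

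Now let $T_b-T_r$ and $I$ be of order $\delta$. The coefficients are Lipschitz in $T$, so the integrated form of Eq. 4 is a contraction and has a unique small solution. Up to errors $O(\delta^2)$, the legs then obey Eqs. 2 with the device parameters $\alpha$, $R$ and $k$ taken at $T_r$.

For either device, choose $I=2k\delta/\alpha T_r$ in the window $|T_b-T_r|\le\delta$. Then $C\dot T_b\le-k\delta+O(\delta^2)$, so the crossing time remains bounded as $\delta\to0$. Since $V=O(\delta)$, the work exchanged is $O(\delta^2)$. The window also contributes only $O(\delta^2)$ to Eq. 9.

### Section S2: Exact expression for linear loads

A linear time-independent load is passive if its normalized impedance $\zeta(s)$ is positive real. This means that $\zeta$ is analytic with non-negative real part for $\mathrm{Re}\,s>0$, and real for real $s$. By Eq. 15, the Laplace transform of $x$ is

$$X(s)=\frac{\zeta+1}{(s+1)\zeta+s+m^2}.$$

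As in broadband matching (*13*), we pass to a reflection coefficient. Define

$$f=\frac{m(\zeta+s)}{s\zeta+m^2},\qquad\Gamma=\frac{f-m}{f+m},\qquad\text{so that}\qquad\frac{f-1}{f+1}=\frac{m-s}{m+s}\,\frac{\zeta-m}{\zeta+m}.$$

The last identity shows that $f$ is positive real with $f(m)=1$. Hence $|\Gamma|\le1$ and $\Gamma(m)=-\eta$. Conversely, by the Schwarz lemma, every positive real $f$ with $f(m)=1$ comes from the passive load

$$\zeta=\frac{m(s-mf)}{sf-m}.\tag{S2}$$

This is Richards' theorem (*12*). If $f$ is odd, so is $\zeta$, and the load is lossless. In terms of $\Gamma$,

$$X(s)=\frac1{s+m}+\frac{Z_T}{2}\,\frac{\Gamma+\eta}{m^2-s^2}.$$

The second term is analytic for $\mathrm{Re}\,s>0$ and decays as $|s|^{-2}$, so it can be inverted along $s=i\omega$.

Let $\langle\cdot\rangle$ be the average over $\omega$ with the weight $p(\omega)=m/[\pi(m^2+\omega^2)]$. By Poisson's formula, $\langle h\rangle=h(m)$ for every bounded analytic $h$. With $w=e^{-i\omega\tau}$ we therefore have

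$$\langle w\rangle=\langle\bar w\rangle=\varepsilon,\qquad\langle\Gamma\rangle=-\eta,\qquad\langle\Gamma w\rangle=-\eta\varepsilon.$$

Since $Z_T/4m=\eta/(1-\eta^2)$, the inversion gives

$$x(\tau)=\frac{\varepsilon+\eta\langle\Gamma\bar w\rangle}{1-\eta^2}.\tag{S3}$$

The load of Eq. 17 corresponds to the positive real function $f_*=\tanh(s\tau/2)/\tanh(m\tau/2)$. From $(1+r)/(1-r)=m\tanh(m\tau/2)$, its reflection coefficient is $\Gamma_*=-(w+r)/(1+rw)$. Then $|1+rw|^2\,\bar\Gamma_*=-(\bar w+2r+r^2w)$, and the averages above give

$$\left\langle|1+rw|^2\left(1-\mathrm{Re}\,\Gamma\bar\Gamma_*\right)\right\rangle=\langle\Gamma\bar w\rangle+1-r(\eta-\varepsilon).$$

Insert this into Eq. S3 and use $(\eta-\varepsilon)(1-\eta r)=r(1-\eta^2)$. We obtain

$$x(\tau)=-r+\frac{\eta}{1-\eta^2}\left\langle|1+rw|^2\left(1-\mathrm{Re}\,\Gamma\bar\Gamma_*\right)\right\rangle.\tag{S4}$$

Because $|\Gamma_*|=1$, the average vanishes for $\Gamma=\Gamma_*$. This proves that Eq. 17 attains Eq. 16. In general $1-\mathrm{Re}\,\Gamma\bar\Gamma_*\ge\frac12|\Gamma-\Gamma_*|^2$, with equality for lossless loads.

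For the uniform line, $\zeta=m\tanh(s\tau/2)$, an expansion in echoes gives

$$X=\frac{1}{s+m}-\frac{2m\eta\,e^{-s\tau}}{(s+m)^2}+\dots$$

The omitted terms contribute only for $t>2\tau$. If $\tau>1/m$, it follows that $x(\tau+1/m)=-(2\eta-\varepsilon)/e$.

### Section S3: Networks with $n$ reactive elements

*Construction.* Truncate the product expansion of $\tanh(s\tau/2)$ by setting

$$f_n(s)=\frac sm\prod_{\nu=1}^n\left[\frac{1+(s\tau/\pi\nu)^2}{1+(m\tau/\pi\nu)^2}\right]^{(-1)^\nu}.$$

The zeros and poles alternate along the imaginary axis, so $f_n$ is odd and positive real. It has degree $n+1$, and $f_n(m)=1$. In Eq. S2 the factor $s^2-m^2$ cancels, leaving a lossless impedance of degree at most $n$. By Foster's theorem (*14*), such an impedance is realized by at most $n$ positive inductances and capacitances. For $n=1$ it is the inductor $\zeta=(m\tau/\pi)^2s$.

Put $\Omega=\pi(n+1)/\tau$. For $|\omega|<\Omega$, the ratio $\mu=f_n(i\omega)/f_*(i\omega)$ is positive, and $\ln\mu$ is an alternating series with decreasing terms. Hence

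$$1/b\le\mu\le b,\qquad b=\frac{\Omega^2+m^2}{\Omega^2-\omega^2}.$$

Writing $f_*(i\omega)=im\xi$ with $\xi$ real, we find

$$|\Gamma_n-\Gamma_*|=\frac{2|\xi|\,|\mu-1|}{\sqrt{(1+\xi^2)(1+\mu^2\xi^2)}}\le2\,\frac{b-1}{b+1}\le2\,\frac{m^2+\omega^2}{m^2+\Omega^2}.$$

For all $\omega$ it follows that $\frac12|\Gamma_n-\Gamma_*|^2\le2\min\{1,(m^2+\omega^2)/\Omega^2\}$. The average of the right side is at most $8m/\pi\Omega$.

Choose $m\tau=\ln[(n+1)/\eta]$, so that $\varepsilon=\eta/(n+1)$. Then $0<r<\eta$ and $\eta-r=\varepsilon(1-\eta^2)/(1-\eta\varepsilon)\le\varepsilon$. Using $|1+rw|\le1+\eta$ and $(1+\eta)/(1-\eta)=m$ in Eq. S4 gives

$$\eta+x(\tau)\le\frac{\eta}{n+1}+\eta m\,\frac{8m\tau}{\pi^2(n+1)}.$$

This is the upper estimate in Eq. 18.

*Converse.* Take any linear passive network with at most $n$ reactive elements, and any $\tau$ with $x(\tau)<0$. By Eq. 16, $0<r<\eta$. The function $\Gamma$ is real rational of degree at most $n+1$. Thus $\mathrm{Im}\,\Gamma(i\omega)$ is an odd polynomial of degree at most $2n+1$ divided by a positive one, and it changes sign at most $n$ times for $\omega>0$. In contrast,

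$$\mathrm{Im}\,\Gamma_*=\frac{(1-r^2)\sin\omega\tau}{|1+rw|^2}.$$

Divide the positive frequencies into periods ending at $\omega_\nu=2\pi\nu/\tau$. In all but at most $n$ of them, $\mathrm{Im}\,\Gamma$ does not change sign. On one half of each such period $\mathrm{Im}\,\Gamma\cdot\mathrm{Im}\,\Gamma_*\le0$, so that $|\Gamma-\Gamma_*|\ge|\mathrm{Im}\,\Gamma_*|$. There the integrand in Eq. S4 is at least $\frac12(1-\eta)^2\sin^2\omega\tau$.

The weight $p$ decreases, so the worst case is that the first $n$ periods are the exceptions. Counting both signs of $\omega$, the average in Eq. S4 is at least

$$(1-\eta)^2\frac{\pi}{2\tau}\sum_{\nu>n}p(\omega_\nu)\ge\frac{(1-\eta)^2}{4\pi}\arctan\frac{m\tau}{2\pi(n+1)}.$$

Together with $\eta-r\ge(1-\eta^2)\varepsilon$, this gives

$$\eta+x(\tau)\ge(1-\eta^2)e^{-m\tau}+\frac{\eta}{4\pi m}\arctan\frac{m\tau}{2\pi(n+1)}.$$

If $m\tau\le\frac12\ln(n+1)$, the first term is at least $(1-\eta^2)/\sqrt{n+1}$. Otherwise the second term is at least a positive constant times $\ln(n+1)/(n+1)$. Either case gives the lower estimate in Eq. 18.

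### Section S4: A single inductor at small $Z_T$

For an inductor, $\lambda\,dj/dt+j=x$, with $\lambda=Lk/RC$ and $j(0)=0$. The motion is that of a damped oscillator, so the first minimum of $x$, at a time $t_1$, is the deepest.

The current is positive up to $t_1$. Indeed, at its first zero we would have $x=\lambda\,dj/dt<0$ and $\dot x=-x>0$, so the minimum has already been passed. Therefore $x\le e^{-t}$ on $[0,t_1]$.

Split the integral below at $t_1/2$, and use $\lambda^{-1}e^{-u/\lambda}\le1/(eu)$ on the first half. This gives

$$j(t_1)=\int_0^{t_1}\frac{e^{-(t_1-t)/\lambda}}{\lambda}\,x\,dt\le\frac{2}{et_1}+e^{-t_1/2}\le\frac4{et_1}.$$

At the minimum $-x=Z_Tj$, and Eq. 16 requires $t_1\ge m^{-1}\ln(1/\eta)$. For every inductance, the relative undershoot is thus at most $4mZ_T/[e\ln(1/\eta)]$. Since $\eta\sim Z_T/4$, the optimum exceeds it by a factor that grows at least in proportion to $\ln(1/Z_T)$ as $Z_T\to0$.
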